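\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\im}{im}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
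\newcommand{\vect}{\mathbf{Vect}_0(k)}
\newcommand{\dlim}{\underleftrightarrow{\lim}\,}
\newcommand{\limA}{\dlim\A}
\newcommand{\hrar}{\hookrightarrow}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\isom}{\xrightarrow{\sim}}

\begin{document}
\pagestyle{plain}
\title{Adapted lattices and multiplicativity for generalized Tate spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Previdi's theorem that the dimensional torsor $\Dim(X)$ and the determinantal gerbe $\Det(X)$ of a generalized Tate space are multiplicative in admissible short exact sequences. A lattice need not induce lattices in a subobject and in the quotient, but every lattice is contained in one which does. On such lattices the product of two determinantal theories is a tensor product, and each coherence condition can be checked at a single lattice. The proof uses no $K$-theory and no straightening of ind-pro diagrams. It works over every idempotent complete exact category. This includes the partially abelian exact categories, and also the category of Tate spaces, so that the multiplicativity for 2-Tate spaces follows.
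\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The space $V=k((t))$ of Laurent series over a field $k$ is the basic example of a Tate space. Its lattices, such as $k[[t]]$, have neither a dimension nor a determinant, but the quotient of two nested lattices has both. Kapranov \cite{ka} showed that the coherent ways of assigning dimensions to all lattices form a $\Zee$-torsor $\Dim(V)$, and that the coherent ways of assigning determinants form a $k^*$-gerbe $\Det(V)$; see \cite{dr} for families. An exact sequence $V'\hrar V\epi V''$ gives an isomorphism $\Dim(V')\otimes\Dim(V'')\isom\Dim(V)$, by the rule
\begin{equation}\label{rule}
d(L)=d'(L\cap V')+d''\bigl(L/(L\cap V')\bigr).
\end{equation}
Osipov and Zhu \cite{oz} treat graded determinants in the same way.

\vspace{0.2cm}

Previdi \cite{sato} replaced finite dimensional spaces by an exact category $\A$, and Tate spaces by the objects of Beilinson's category $\limA$. His main theorem is that $\Dim$ and $\Det$ are multiplicative when $\A$ is \emph{partially abelian exact}. Much of the proof goes into showing, level by level in ind-pro diagrams, that \eqref{rule} makes sense for every lattice. The hypothesis is given in two forms: a factorization condition, and the existence of admissible intersections in $\A$ and in its opposite. B\"uhler \cite{bu2} showed that the first form characterizes abelian categories and the second quasi-abelian ones. The category of Tate spaces satisfies only the second, and over it \eqref{rule} does not make sense for every lattice (Remark~\ref{graph}).

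Multiplicativity over an arbitrary idempotent complete $\A$ is known through $K$-theory. Saito \cite{sa} proved that $\limA$ deloops the non-connective $K$-theory of $\A$, using localization sequences. Braunling, Groechenig and Wolfson \cite{bgw2} built the delooping map from simplicial objects of lattices, showed that it is a map of infinite loop spaces, and compared its truncations with $\Dim$ and $\Det$. These results concern all of $K$-theory and say more than we do.

\vspace{0.2cm}

Here we give a direct proof, for every idempotent complete $\A$, and hence under either form of Previdi's hypothesis. Call a lattice \emph{adapted} if \eqref{rule} makes sense for it. Instead of proving that all lattices are adapted, we prove that the adapted ones are cofinal, even when the two induced lattices are required to lie in given cofinal sets (Theorem~\ref{key}). This takes one lifting of an epimorphism, and in this form the statement passes at once to flags. It is the only ingredient beyond the two facts that make $\Dim$ and $\Det$ well defined torsors, Lemma~\ref{nested} and Proposition~\ref{extend}, both of which we prove. The torsor and the gerbe are then special cases of one statement, Theorem~\ref{main}. The only general theorem we use about exact categories is the Gabriel--Quillen embedding.

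\vspace{0.2cm}

The closest earlier work is that of Braunling, Groechenig and Wolfson. Lemma~\ref{nested} is \cite[Proposition 6.6, Theorem 6.7]{bgw1}, in the direction that we need; our proof uses the split pushout familiar from Quillen's ``obscure axiom'' (see \cite{bu1}). Lattices compatible with a flag occur in \cite{bgw2,bgw3}. Their existence can be extracted from the straightening construction of \cite[\S 3]{bgw1}, which rests on the same lifting property as Theorem~\ref{key}. The formula for the product of two theories, and the use of symmetry to verify it, are taken from \cite{sato}, where Beilinson is credited with stressing the symmetry condition. Our contribution is the direct proof of Theorem~\ref{key} and the reduction of the whole theorem to it.

\section{Exact categories and determinantal theories}

\subsection{The abelian envelope}
Exact categories are assumed to be essentially small. For an exact category $\B$, let $\Lex(\B)$ be the category of additive left exact functors from $\B^{op}$ to abelian groups.

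\begin{theorem}[Gabriel--Quillen; see {\cite[Appendix A]{bu1}, \cite[\S 2.3]{bgw1}}]\label{gq}
The category $\F=\Lex(\B)$ is a Grothendieck abelian category, with the following properties.
\begin{enumerate}
\item The Yoneda functor identifies $\B$ with a full subcategory of $\F$ closed under extensions. The admissible short exact sequences of $\B$ are those which are short exact in $\F$.
\item If $F\to B$ is an epimorphism of $\F$ with $B\in\B$, there is a morphism $C\to F$ with $C\in\B$ such that $C\to B$ is an admissible epimorphism.
\item Filtered colimits in $\F$ are computed objectwise. Thus a morphism from $B\in\B$ to the union of an increasing sequence of subobjects factors through one of them.
\end{enumerate}
\end{theorem}

\subsection{Determinantal theories}
A \emph{symmetric Picard category} $\Pp$ is a symmetric monoidal groupoid in which every functor $-\otimes p$ is an equivalence. We write $\sigma$ for its symmetry and usually omit its associator. A \emph{$\Pp$-torsor} is a nonempty groupoid with an action of $\Pp$ such that $p\mapsto p\otimes t$ is an equivalence for every object $t$.

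\begin{definition}[\cite{de,sato}]
A \emph{symmetric determinantal theory} on an exact category $\A$, with values in $\Pp$, consists of a functor $h$ from the groupoid of isomorphisms of $\A$ to $\Pp$, with $h(0)=\mathbf 1$, and of isomorphisms
$$
\lambda\colon h(a')\otimes h(a'')\isom h(a),
$$
natural for isomorphisms of admissible short exact sequences $a'\hrar a\epi a''$. Two axioms are imposed.
\begin{enumerate}
\item[(A)] For admissible monomorphisms $a_1\hrar a_2\hrar a_3$, the isomorphisms $\lambda(\lambda\otimes1)$ and $\lambda(1\otimes\lambda)$ from $h(a_1)\otimes h(a_2/a_1)\otimes h(a_3/a_2)$ to $h(a_3)$ are equal.
\item[(S)] Suppose that the rows and columns of the commutative diagram
\begin{equation}\label{nine}
\vcenter{\xymatrix@R=1.4em{
x^1_1\ar[r]\ar[d]&x^1\ar[r]\ar[d]&x^1_2\ar[d]\\
x_1\ar[r]\ar[d]&x\ar[r]\ar[d]&x_2\ar[d]\\
x^2_1\ar[r]&x^2\ar[r]&x^2_2}}
\end{equation}
are admissible short exact sequences. Then two isomorphisms
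$$
h(x^1_1)\otimes h(x^1_2)\otimes h(x^2_1)\otimes h(x^2_2)\isom h(x)
$$
are equal: $\lambda(\lambda\otimes\lambda)$, passing through $h(x^1)\otimes h(x^2)$, and $\lambda(\lambda\otimes\lambda)(1\otimes\sigma\otimes1)$, passing through $h(x_1)\otimes h(x_2)$.
\end{enumerate}
\end{definition}

\begin{examples}\label{examples}
Let $G$ be an abelian group.

(1) Regard $G$ as a Picard category with only identity morphisms. A torsor over it is a $G$-torsor. A symmetric determinantal theory with values in it is a \emph{dimensional theory}, that is, a $G$-valued function $\chi$ on objects which is additive in admissible short exact sequences.

(2) The category $\Tors(G)$ of $G$-torsors is a symmetric Picard category. It is also a \emph{$G$-gerbe}: a nonempty connected groupoid whose Hom-sets are $G$-torsors, with $G$-bilinear composition.
\end{examples}

\subsection{Multiplicative gerbes}\label{multgerbes}
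The tensor product of two $G$-gerbes has pairs of objects as its objects, and tensor products of torsors as its Hom-sets. A \emph{multiplicative $G$-gerbe} of degree 1 on the Waldhausen space $S(\E)$ of an exact category $\E$ consists of:
\begin{itemize}
\item a $G$-gerbe $\g(X)$ for each object $X$, functorial in isomorphisms;
\item an equivalence of gerbes $\mu\colon\g(X')\otimes\g(X'')\to\g(X)$ for each admissible short exact sequence;
\item an isomorphism $\alpha\colon\mu(\mu\otimes1)\isom\mu(1\otimes\mu)$ for each admissible filtration $X_1\hrar X_2\hrar X_3$, subject to the pentagon identity for filtrations with four terms;
\item an isomorphism $\nu\colon g_*\mu\isom\mu(g'_*\otimes g''_*)$ for each isomorphism $(g',g,g'')$ of admissible short exact sequences, compatible with composition and with $\alpha$.
\end{itemize}
These are the data and conditions attached to the cells of $S(\E)$ of dimension at most $4$; compare \cite[\S 2]{sato}.

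\section{Grassmannians of generalized Tate spaces}

From now on $\A$ is an idempotent complete exact category.

\subsection{The Beilinson category}
Let $\B=\Pro^a(\A)$ be the exact category of formal limits $B$ of sequences $\cdots\epi b_1\epi b_0$ of admissible epimorphisms of $\A$; see \cite{pre} or \cite[\S 4]{bgw1}. It contains $\A$ as a full subcategory closed under extensions, with the induced exact structure, and the projections $B\to b_i$ are admissible epimorphisms.

Put $\F=\Lex(\B)$. \emph{All subobjects, sums, intersections, images and quotients below are taken in the abelian category $\F$.} Call an object of $\F$ \emph{finite} if it is isomorphic to an object of $\A$, and \emph{compact} if it is isomorphic to an object of $\B$. Both classes are closed under extensions. The definition of morphisms of pro-objects, $\Hom(B,a)=\varinjlim\Hom(b_i,a)$, gives:
\begin{equation}\label{factor}
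\parbox{0.8\textwidth}{a morphism from a compact object $B$ to a finite object factors through an admissible epimorphism $B\epi b$ with $b$ finite.}
\end{equation}

\begin{definition}
An \emph{exhaustion} of $X\in\F$ is a chain $E_0\subset E_1\subset\cdots$ with union $X$, such that $E_0$ is compact and each $E_{n+1}/E_n$ is finite. The \emph{Beilinson category} $\limA$ is the full subcategory of $\F$ whose objects have an exhaustion. Its admissible short exact sequences are those which are short exact in $\F$. A \emph{lattice} in $X$ is the first term of an exhaustion. The \emph{Sato Grassmannian} $\Gamma(X)$ is the set of lattices, ordered by inclusion.
\end{definition}

This is the usual exact category of generalized Tate spaces \cite{be,pre}, in the model of \cite[\S 5]{bgw1}: an array $(X_{ij})$ corresponds to the union of the pro-objects $E_j=\text{``}\varprojlim_i\text{''}X_{ij}$. The lattices are those of \cite{sato}, since an exhaustion starting at a compact $L$ is the same as a presentation of $X/L$ as a countable admissible ind-object of $\A$.

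In an exhaustion every $E_n$ is compact, hence a lattice, and $E_n/E_m$ is finite for $m\le n$. A subset of $\Gamma(X)$ is \emph{cofinal} if every lattice is contained in one of its members.

\begin{lm}\label{nested}
Let $X\in\limA$.
\begin{enumerate}
\item A morphism from a compact object to $X$ factors through some term of any given exhaustion. In particular, exhaustions are cofinal and $\Gamma(X)$ is directed.
\item If $L\subset M$ are lattices, then $M/L$ is finite.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) is Theorem~\ref{gq}(3). For (2), choose a term $N\supset M$ of an exhaustion starting at $L$, so that $N/L$ is finite. The pushout $B=N\sqcup_LM$ is an extension of $N/L$ by $M$, so it is compact. It is also an extension of $M/L$ by $N$. This second extension splits, because the inclusion $M\subset N$ gives a retraction $B\to N$. So $r\colon B\to M/L$ is a split epimorphism.

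By \eqref{factor}, the composite $B\to M/L\subset N/L$ factors through an epimorphism $B\epi b$ with $b$ finite. Then $r$ vanishes on the kernel of $B\epi b$, so it also factors through $b$. Hence $M/L$ is a direct summand of $b$, and it is finite because $\A$ is idempotent complete.
\end{proof}

\subsection{Grassmannians and short exact sequences}
Consider a short exact sequence
$$
0\to X'\to X\xrightarrow{\ p\ }X''\to0
$$
in $\F$, with $X',X''\in\limA$. For a subobject $L\subset X$ put $L'=L\cap X'$ and $L''=p(L)$. Thus $L$ is an extension of $L''$ by $L'$. For $L\subset M$ the snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\to M'/L'\to M/L\to M''/L''\to0.
\end{equation}
We call $L$ \emph{adapted} if $L'\in\Gamma(X')$ and $L''\in\Gamma(X'')$.

\begin{theorem}\label{key}
\begin{enumerate}
\item Let $S'\subset\Gamma(X')$ and $S''\subset\Gamma(X'')$ be cofinal. Every morphism $f\colon B\to X$ with $B$ compact factors through a subobject $L$ such that $L'\in S'$ and $L''\in S''$.
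\item Every adapted subobject is a lattice.
\end{enumerate}
Consequently $X\in\limA$, and the subobjects $L$ with $L'\in S'$ and $L''\in S''$ form a cofinal subset of $\Gamma(X)$.
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{nested}(1) we can choose $U''\in S''$ containing the image of $pf$. Theorem~\ref{gq}(2), applied to $p^{-1}(U'')\to U''$, gives a compact $C$ and a morphism $g\colon C\to X$ such that $pg$ is an admissible epimorphism onto $U''$. Put
$$
\phi=(g,f)\colon C\oplus B\to X,\qquad K=\phi^{-1}(X').
$$
Since $pg$ maps onto $U''$, the projection $K\to B$ is an epimorphism. Its kernel is $\ker(pg)$, which is compact. So $K$ is compact, and we can choose $U'\in S'$ containing $\phi(K)$. Let $L=U'+\im\phi$. Then $L$ contains the image of $f$, and
$$
L''=U'',\qquad L'=U'+\phi(K)=U'.
$$

(2) An adapted subobject is compact, being an extension of two lattices. Let $L_0$ be one, and choose exhaustions $(E'_n)$ of $X'$ and $(E''_n)$ of $X''$. The lattices containing $E'_n$ are cofinal in $\Gamma(X')$, and likewise for $E''_n$. So (1) gives, inductively, adapted subobjects $L_{n+1}\supset L_n$ with $L'_{n+1}\supset E'_n$ and $L''_{n+1}\supset E''_n$. Their union contains $X'$ and maps onto $X''$, so it is $X$. Each $L_{n+1}/L_n$ is finite by \eqref{snake} and Lemma~\ref{nested}(2). Thus $(L_n)$ is an exhaustion.
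\end{proof}

A \emph{flag} of length $n$ is a chain $0=X_0\subset\cdots\subset X_n=X$ whose graded pieces $X_i/X_{i-1}$ lie in $\limA$. A subobject $L\subset X$ induces subobjects
$$
L_{ij}=\bigl((L\cap X_j)+X_i\bigr)/X_i\ \subset\ X_j/X_i .
$$
By the modular law, $L_{ij}$ in turn induces $L_{kl}$ for $i\le k\le l\le j$. Write $L_i=L_{i-1,i}$, and call $L$ \emph{adapted to the flag} if every $L_i$ is a lattice.

\begin{cor}\label{flags}
If $L$ is adapted to a flag, then every $L_{ij}$ is a lattice in $X_j/X_i$. Given cofinal sets $S_i\subset\Gamma(X_i/X_{i-1})$, the subobjects $L$ with $L_i\in S_i$ for all $i$ form a cofinal subset of $\Gamma(X)$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{key}(2) by induction on $j-i$. For the second, apply Theorem~\ref{key} to $X_{n-1}\subset X$, with $S''=S_n$ and with $S'$ given by induction on $n$.
\end{proof}

\subsection{Partially abelian exact categories}
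This subsection serves only for comparison with \cite{sato}. An exact category is \emph{partially abelian exact} if an admissible monomorphism followed by an admissible epimorphism can always be rewritten as an admissible epimorphism followed by an admissible monomorphism. As B\"uhler \cite{bu2} observed, \emph{every} morphism $f$ then has such a factorization, being the inclusion of its graph followed by a projection. In particular $f$ has a kernel. The other form of Previdi's hypothesis also gives a kernel, namely the intersection of the graphs of $f$ and $0$. So both forms imply idempotent completeness.

\begin{prop}\label{alladapted}
If $\A$ is partially abelian exact, every lattice $L$ of $X$ is adapted to every admissible short exact sequence $X'\hrar X\epi X''$.
\end{prop}

\begin{proof}
By \eqref{factor} and the factorization of morphisms in $\A$, a morphism from a compact object to a finite one has compact kernel, finite image and finite cokernel. Choose an adapted $M\supset L$. The morphism $M'\to M/L$ has kernel $L'$, image $M'/L'$ and cokernel $M''/L''$. So $L'$ is compact and both quotients are finite. Then $L''$, the kernel of $M''\to M''/L''$, is compact too. Placing $L'$ and $L''$ in front of exhaustions starting at $M'$ and $M''$ shows that they are lattices.
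\end{proof}

\begin{remark}\label{graph}
The converse holds as well. The graph of a morphism $f\colon a\to b$ of $\A$ is a lattice in $a\oplus b$. If it is adapted to $a\hrar a\oplus b\epi b$, then $\ker f$ and $\im f$ are lattices in $a$ and $b$. By Lemma~\ref{nested}(2) the kernel, image and cokernel of $f$ are then finite, so $f$ has a factorization as above. This fails for $k[t]\to k[[t]]$ in the category of Tate spaces, the kind of example used in \cite{bu2}.
\end{remark}

\section{The determinantal torsor and its multiplicativity}

Fix a symmetric determinantal theory $(h,\lambda)$ on $\A$ with values in $\Pp$. For lattices $L\subset M\subset N$ we have, by Lemma~\ref{nested}(2), an isomorphism
$$
\lambda_{L,M,N}\colon h(M/L)\otimes h(N/M)\isom h(N/L).
$$
Here the quotients are represented by objects of $\A$. By naturality, the choice of these objects does not matter.

\subsection{The determinantal torsor}

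\begin{definition}
Let $S\subset\Gamma(X)$. An \emph{$h$-relative determinantal theory} on $S$, or simply a \emph{theory}, consists of objects $\Delta(L)\in\Pp$ for $L\in S$, and isomorphisms $\delta_{L,M}\colon\Delta(L)\otimes h(M/L)\isom\Delta(M)$ for $L\subset M$ in $S$, such that
\begin{equation}\label{cocycle}
\delta_{M,N}\circ(\delta_{L,M}\otimes1)=\delta_{L,N}\circ(1\otimes\lambda_{L,M,N}).
\end{equation}
A \emph{morphism} of theories is a family $f_L\colon\Delta(L)\to\bar\Delta(L)$ with $f_M\circ\delta_{L,M}=\bar\delta_{L,M}\circ(f_L\otimes1)$. Theories on $S$ form a groupoid $\D(S)$, and we put $\D(X)=\D(\Gamma(X))$.
\end{definition}

The category $\Pp$ acts on $\D(X)$ by $(p\otimes\Delta)(L)=p\otimes\Delta(L)$. An isomorphism $g\colon X\to Y$ induces $g_*\colon\D(X)\to\D(Y)$, with $(g_*\Delta)(gL)=\Delta(L)$ and with $\delta$ transported along $h(M/L)\isom h(gM/gL)$. This is strictly functorial in $g$.

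\begin{prop}\label{extend}
Let $S\subset\Gamma(X)$ be cofinal.
\begin{enumerate}
\item For each $L\in S$, the evaluation functor $\D(S)\to\Pp$, $\Delta\mapsto\Delta(L)$, is fully faithful.
\item Every theory on $S$ is the restriction of a theory on $\Gamma(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix two theories $\Delta,\bar\Delta$. For $L\subset M$ in $S$, the rule $f\mapsto\bar\delta_{L,M}(f\otimes1)\delta_{L,M}^{-1}$ is a bijection
$$
\Hom(\Delta(L),\bar\Delta(L))\to\Hom(\Delta(M),\bar\Delta(M)).
$$
These bijections are transitive by \eqref{cocycle}, and a morphism of theories is a family compatible with them. Since $S$ is directed, each element of each Hom-set belongs to exactly one such family.

(2) For lattices $L\subset M$ and $p,q\in\Pp$, call an isomorphism $u\colon p\otimes h(M/L)\to q$ an \emph{arrow} $(L,p)\to(M,q)$. Compose it with an arrow $v\colon(M,q)\to(N,r)$ by
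$$
v\cdot u=v\circ(u\otimes1)\circ(1\otimes\lambda_{L,M,N})^{-1}.
$$
This composition is associative by (A), and \eqref{cocycle} reads $\delta_{M,N}\cdot\delta_{L,M}=\delta_{L,N}$. For fixed $v$, the map $u\mapsto v\cdot u$ is a bijection onto the arrows $(L,p)\to(N,r)$, because $-\otimes h(N/M)$ is fully faithful.

Let $\Delta$ be a theory on $S$. For each lattice $L\notin S$, choose $\tilde L\in S$ containing $L$, an object $\Delta(L)$, and an arrow $e_L\colon(L,\Delta(L))\to(\tilde L,\Delta(\tilde L))$. This is possible because $-\otimes h(\tilde L/L)$ is essentially surjective. For $L\in S$ take $\tilde L=L$ and $e_L=\delta_{L,L}$. Put $e_{L,N}=\delta_{\tilde L,N}\cdot e_L$ whenever $N\in S$ contains $\tilde L$. For any lattices $L\subset M$, define $\delta_{L,M}$ as the unique arrow with
$$
e_{M,N}\cdot\delta_{L,M}=e_{L,N},
$$
where $N\in S$ contains $\tilde L$ and $\tilde M$. The equation persists when $N$ is enlarged in $S$, so $\delta_{L,M}$ does not depend on $N$. By uniqueness, these arrows satisfy \eqref{cocycle} and agree with the given ones on $S$.
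\end{proof}

Part (1), applied to $S$ and to $\Gamma(X)$, gives the principle that we shall use for all coherence questions:
\begin{equation}\label{principle}
\parbox{0.8\textwidth}{a morphism between the restrictions of two theories to a cofinal set extends uniquely, and two morphisms of theories which agree at one lattice are equal.}
\end{equation}

\begin{cor}\label{torsor}
The groupoid $\D(X)$ is a $\Pp$-torsor, and evaluation at any lattice is an equivalence $\D(X)\to\Pp$.
\end{cor}

\begin{proof}
On an exhaustion $(E_n)$, the objects $h(E_n/E_0)$ and the isomorphisms $\lambda$ form a theory, by (A). It extends, so $\D(X)$ is nonempty. For any $\Delta\in\D(X)$ and any lattice $L$, the composite $\Pp\to\D(X)\to\Pp$, $p\mapsto p\otimes\Delta\mapsto p\otimes\Delta(L)$, is an equivalence. The second functor is fully faithful, so both functors are equivalences.
\end{proof}

\subsection{Multiplicativity}

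\begin{theorem}\label{main}
Let $\A$ be an idempotent complete exact category, and $(h,\lambda)$ a symmetric determinantal theory on $\A$ with values in $\Pp$.
\begin{enumerate}
\item For each admissible short exact sequence $X'\hrar X\epi X''$ of $\limA$ there is a functor
$$
*\colon\D(X')\times\D(X'')\to\D(X),
$$
which is an equivalence in each variable. At every adapted lattice $L$ it is given, on objects and on morphisms, by
\begin{equation}\label{product}
(\Delta'*\Delta'')(L)=\Delta'(L')\otimes\Delta''(L''),\qquad(f'*f'')_L=f'_{L'}\otimes f''_{L''}.
\end{equation}
\item For each flag of length $3$ there is a natural isomorphism
$$
\alpha\colon(\Delta_1*\Delta_2)*\Delta_3\isom\Delta_1*(\Delta_2*\Delta_3),\qquad\Delta_i\in\D(X_i/X_{i-1}).
$$
These isomorphisms satisfy the pentagon identity for each flag of length $4$.
\item For each isomorphism $(g',g,g'')$ of admissible short exact sequences there is a natural isomorphism $\nu\colon g_*(\Delta'*\Delta'')\isom g'_*\Delta'*g''_*\Delta''$. These isomorphisms are compatible with composition and with $\alpha$.
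\end{enumerate}
\end{theorem}

\begin{proof}
(1) The set $S$ of adapted lattices is cofinal by Theorem~\ref{key}. For $L\subset M$ in $S$, the sequence \eqref{snake} consists of finite objects, so $\lambda$ gives an isomorphism
$$
\ell_{L,M}\colon h(M'/L')\otimes h(M''/L'')\isom h(M/L).
$$
Put $\Delta(L)=\Delta'(L')\otimes\Delta''(L'')$, and define $\delta_{L,M}$ by the equality
\begin{equation}\label{delta}
\delta_{L,M}\circ(1\otimes\ell_{L,M})=(\delta'_{L',M'}\otimes\delta''_{L'',M''})\circ(1\otimes\sigma\otimes1)
\end{equation}
of isomorphisms with source $\Delta'(L')\otimes\Delta''(L'')\otimes h(M'/L')\otimes h(M''/L'')$.

Let $L\subset M\subset N$ be in $S$. The sequences \eqref{snake} for the pairs $(L,M)$, $(L,N)$, $(M,N)$ are the rows of a diagram \eqref{nine}. So (S) gives
$$
\lambda_{L,M,N}\circ(\ell_{L,M}\otimes\ell_{M,N})=\ell_{L,N}\circ(\lambda_{L',M',N'}\otimes\lambda_{L'',M'',N''})\circ(1\otimes\sigma\otimes1).
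$$
Precompose both sides of \eqref{cocycle} with $1\otimes\ell_{L,M}\otimes\ell_{M,N}$. By \eqref{delta} and the last equality, they become
\begin{gather*}
\bigl(\delta'_{M',N'}(\delta'_{L',M'}\otimes1)\ \otimes\ \delta''_{M'',N''}(\delta''_{L'',M''}\otimes1)\bigr)\circ\pi,\\
\bigl(\delta'_{L',N'}(1\otimes\lambda_{L',M',N'})\ \otimes\ \delta''_{L'',N''}(1\otimes\lambda_{L'',M'',N''})\bigr)\circ\pi,
\end{gather*}
where $\pi$ is the shuffle which moves the three primed factors in front of the three doubly primed ones. These are equal by \eqref{cocycle} for $\Delta'$ and $\Delta''$. So $\Delta$ is a theory on $S$. Choose an extension of it to $\Gamma(X)$, by Proposition~\ref{extend}, and call it $\Delta'*\Delta''$.

Given morphisms $f'$ and $f''$, the family $f'_{L'}\otimes f''_{L''}$ commutes with \eqref{delta}, so it extends uniquely by \eqref{principle}. This defines the functor. For a fixed $L\in S$, evaluation at $L'$, $L''$ and $L$ turns it into the tensor product of $\Pp$. By Corollary~\ref{torsor} it is an equivalence in each variable.

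(2) The lattices adapted to the flag are cofinal by Corollary~\ref{flags}. At such a lattice $L$ every $L_{ij}$ is a lattice, so \eqref{product} applies to all four products that occur. The two theories take the values
$$
(\Delta_1(L_1)\otimes\Delta_2(L_2))\otimes\Delta_3(L_3)\quad\text{and}\quad\Delta_1(L_1)\otimes(\Delta_2(L_2)\otimes\Delta_3(L_3)).
$$
Let $L\subset M$ be adapted to the flag. Applying \eqref{delta} twice shows that, for either theory,
$$
\delta_{L,M}\circ(1\otimes\ell)=(\delta_1\otimes\delta_2\otimes\delta_3)\circ\pi.
$$
Here $\delta_i$ is the structure map of $\Delta_i$ for $L_i\subset M_i$, the shuffle $\pi$ places each $h(M_i/L_i)$ after $\Delta_i(L_i)$, and
$$
\ell\colon h(M_1/L_1)\otimes h(M_2/L_2)\otimes h(M_3/L_3)\isom h(M/L)
$$
is $\lambda(\lambda\otimes1)$ for the first theory and $\lambda(1\otimes\lambda)$ for the second. These two maps agree by (A), applied to $M_{01}/L_{01}\subset M_{02}/L_{02}\subset M/L$. So the associator of $\Pp$ is a morphism between the restricted theories. Let $\alpha$ be its unique extension. It is natural because it is natural at one adapted lattice.

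For a flag of length $4$, evaluate the pentagon at one lattice $L$ adapted to the flag. Each $L_{ij}$ is adapted to every flag formed from the terms between $X_i$ and $X_j$. By \eqref{product} and the definition of $\alpha$, we therefore obtain the pentagon of $\Pp$ for the four objects $\Delta_i(L_i)$. This commutes, and \eqref{principle} applies.

(3) The map $g$ preserves adapted lattices. By the naturality of $\lambda$, the two theories have the same restriction to these. Let $\nu$ be the unique extension of the identity. Evaluate at a lattice adapted to the sequence or flag in question. Then every $\nu$ becomes an identity and every $\alpha$ becomes the associator of $\Pp$. By \eqref{principle}, it follows that $\nu$ is natural, that it is compatible with composition, and that
$$
\alpha\circ(\nu*1)\circ\nu=(1*\nu)\circ\nu\circ g_*\alpha
$$
for an isomorphism $g$ of flags of length $3$.
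\end{proof}

\subsection{The dimensional torsor and the determinantal gerbe}
Let $G$ be an abelian group. We apply Theorem~\ref{main} to the two cases of Examples~\ref{examples}.

For a dimensional theory $\chi$, the groupoid $\D(X)$ is the set $\Dim_\chi(X)$ of functions $d\colon\Gamma(X)\to G$ with $d(M)=d(L)+\chi(M/L)$ for $L\subset M$. It is a $G$-torsor by Corollary~\ref{torsor}, and $\Dim_\chi(0)=G$.

\begin{theorem}\label{dim}
For each admissible short exact sequence of $\limA$ there is a unique isomorphism of $G$-torsors
$$
\mu\colon\Dim_\chi(X')\otimes\Dim_\chi(X'')\isom\Dim_\chi(X)
$$
such that $\mu(d',d'')(L)=d'(L')+d''(L'')$ for all adapted $L$. The pair $(\Dim_\chi,\mu)$ is a symmetric determinantal theory on $\limA$ with values in $\Tors(G)$.
\end{theorem}

\begin{proof}
An element of $\Dim_\chi(X)$ is determined by its value at one lattice. So $\mu$ is unique, and \eqref{product} shows that $d'*d''$ is $G$-equivariant in each variable. Hence $*$ induces $\mu$. The isomorphisms $\alpha$ and $\nu$ are now equalities, which give (A) and naturality.

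For (S), take a diagram \eqref{nine} in $\limA$, written with capital letters, and elements $d^i_j\in\Dim_\chi(X^i_j)$. We must show that
\begin{equation}\label{interchange}
(d^1_1*d^1_2)*(d^2_1*d^2_2)=(d^1_1*d^2_1)*(d^1_2*d^2_2).
\end{equation}
Put $Y=X^1+X_1$. Then $X/Y=X^2_2$ and $X^1\cap X_1=X^1_1$, so $Y/X^1_1=X^1_2\oplus X^2_1$. Direct sums of lattices are cofinal in the Grassmannian of this direct sum. By Corollary~\ref{flags}, there is a lattice $L$, adapted to $X^1_1\subset Y\subset X$, whose middle piece is such a sum. It is then adapted to both flags
$$
X^1_1\subset X^1\subset Y\subset X\qquad\text{and}\qquad X^1_1\subset X_1\subset Y\subset X,
$$
and both give the same four lattices $L^i_j\subset X^i_j$. So both sides of \eqref{interchange} take the value $\sum_{i,j}d^i_j(L^i_j)$ at $L$, and they are equal.
\end{proof}

For a symmetric determinantal theory $h$ with values in $\Tors(G)$, the groupoid $\D(X)$ is denoted by $\Det_h(X)$. The group $G$ acts on its morphisms componentwise. Evaluation at a lattice is a $G$-linear equivalence with $\Tors(G)$, so $\Det_h(X)$ is a $G$-gerbe.

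\begin{theorem}\label{det}
The gerbes $\Det_h(X)$ form a multiplicative $G$-gerbe of degree $1$ on $S(\limA)$.
\end{theorem}

\begin{proof}
By \eqref{product} and \eqref{principle}, the functor $*$ is $G$-bilinear on morphisms. It therefore descends to a morphism of $G$-gerbes
$$
\mu\colon\Det_h(X')\otimes\Det_h(X'')\to\Det_h(X),
$$
and every morphism of $G$-gerbes is an equivalence. The remaining data and conditions of \S\ref{multgerbes} are parts (2) and (3) of Theorem~\ref{main}.
\end{proof}

If $\A$ is partially abelian exact, then \eqref{product} and \eqref{delta} hold for all lattices, by Proposition~\ref{alladapted}. So the maps $\mu$ are those of \cite[\S 4]{sato}, and Theorems~\ref{dim} and~\ref{det} contain the multiplicativity theorems stated there.

\section{Applications to 2-Tate spaces}

Let $\vect$ be the category of finite dimensional vector spaces over $k$, and put $\T=\dlim\vect$. The category $\T$ is equivalent to that of complete linearly topologized spaces $V$ which are the union of a chain $(V_i)_{i\in\Zee}$ of open subspaces, forming a base at $0$, with finite dimensional successive quotients \cite[\S 7]{pre}. A closed subspace $W\subset V$ is again of this kind, with the chain $(W\cap V_i)$. So $\T$ has kernels, and it is idempotent complete. The objects of $\T_2=\dlim\T$ are the \emph{2-Tate spaces}.

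\begin{cor}
Theorems~\ref{main}, \ref{dim} and~\ref{det} hold for 2-Tate spaces. In particular, let $\Dim^{(1)}$ be Kapranov's dimensional torsor on $\T$. Then
$$
\Dim^{(2)}(\Xi)=\Det_{\Dim^{(1)}}(\Xi),\qquad\Xi\in\T_2,
$$
is a multiplicative $\Zee$-gerbe on $S(\T_2)$.
\end{cor}

\begin{proof}
The three theorems apply with $\A=\T$. By Theorem~\ref{dim} for $\A=\vect$ and $\chi=\dim$, the torsor $\Dim^{(1)}$ is a symmetric determinantal theory on $\T$ with values in $\Tors(\Zee)$. Now use Theorem~\ref{det}.
\end{proof}

The $k^*$-2-gerbe of a 2-Tate space \cite{ak}, which is only announced at the end of \cite{sato}, lies one categorical level higher. We do not treat it; see \cite{oz,bgw2}.

\end{document}
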